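\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newenvironment{proof}{\par\noindent\textbf{Proof:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tv}{{\rm tv}}
\numberwithin{equation}{section}

\title{Sharp time-uniform estimates for Feynman-Kac particle models with interacting jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Feynman-Kac models with a bounded potential, approximated by $N$ particles with geometric interacting jumps on a time mesh of step $1/m$. We first prove bias, variance and concentration estimates for all $N$ and $m$, with no regularity assumption and with the optimal dependence on the Feynman-Kac semigroup. We then find the best time-uniform rate on non compact state spaces, when the limiting flow forgets its initial condition and the reference process satisfies a Lyapunov inequality. Let $\theta>1$ be the ratio of the Lyapunov rate to the oscillation of the potential. Apart from the discretization error, the bias and the mean square error are of order $1/N$ for $\theta>2$, $(\log N)/N$ for $\theta=2$, and $N^{1-\theta}$ for $\theta<2$. For $\theta\neq2$ we also obtain a deviation inequality of Fuk-Nagaev type. An explicit model attains these rates and shows that exponential concentration fails in general. The upper bounds also cover exponential interacting jumps.
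\end{abstract}

\section{Introduction}

A Feynman-Kac measure is the law of a Markov process reweighted by the exponential of a potential integrated along its path. Nonlinear filters, quasi-stationary distributions and ground states of Schr\"odinger operators are of this form. They are commonly computed with a population of $N$ particles that alternates mutation and selection steps~\cite{dm04}. On a time mesh of step $1/m$, a selection step should move only a fraction of order $1/m$ of the population, so that each particle jumps at geometric times.

Del Moral, Jacob, Lee, Murray and Peters~\cite[Theorem 3.2]{source} proved that these schemes have a bias of order $1/N+1/m$ and a mean square error of order $1/N+1/m^2$. Their theorem requires $N\geq m$. In continuous time it concerns smooth test functions, and its constant depends on the time horizon. In discrete time its constant is cubic in the ratios of the Feynman-Kac semigroup, and it is bounded in time under a stability condition that is uniform in the initial state. The limit $m\to\infty$ with $N$ fixed was later studied in~\cite{cssv}, and estimates uniform in $(t,N,m)$ for a related scheme on the torus were obtained in~\cite{jm}.

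The time-uniform theory is well understood when the flow is stable uniformly in its initial state. We refer to~\cite{dg,dm04,dr} for discrete time, and to~\cite{rousset,agj,cc,jr} for continuous time. Journel and Rousset~\cite{jr} obtain the optimal bias, moment and exponential estimates in this setting. They state as an open problem the derivation of sharp estimates without this uniformity.

On non compact spaces, asymptotic variances are controlled in~\cite{w13,dmo}. Non asymptotic estimates for discrete generation models are given in~\cite{w12,cdm}, and, with logarithmic losses, in~\cite{dmg}. These works allow potentials that are not bounded below, and their hypotheses are not comparable with ours. The closest work is that of Champagnat and Villemonais~\cite{cv}. They assume that a Lyapunov rate exceeds the killing rate, and prove that the stationary Fleming-Viot system has a mean absolute error $O(N^{-\alpha})$ for some $\alpha<1/2$.

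This article removes the restrictions of~\cite{source} listed above, and finds the optimal rate under a Lyapunov condition of the type used in~\cite{cv}. The usual rate $1/N$ holds for the whole class of models exactly when the Lyapunov rate exceeds \emph{twice} the oscillation of the potential. Below this threshold the error is dominated by rare excursions of a single particle, whose descendants invade the population. A similar mechanism is known for semi-pushed travelling waves~\cite{bhk}.

We use the backward decomposition of the error from~\cite{dg,dm04}, as do~\cite{source,jr}, together with a ratio identity familiar in importance sampling~\cite{apss} and a truncation in the spirit of~\cite{fn}. The main new ingredients are a Laplace estimate over a unit of time that is uniform in $m$ (lemma~\ref{lem-local}), and a weak $\mathbb{L}_\theta$ estimate for the mass of remote particles (lemma~\ref{lem-weak}).

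Our notation is as follows. The state space $E$ is Polish, and all functions and kernels are measurable. We write $\|f\|=\sup|f|$, $\osc(f)=\sup f-\inf f$, and $\|\mu\|_\tv=\sup\{|\mu(f)|:\osc(f)\leq1\}$. For a Markov kernel $K$, we set $\beta(K)=\sup\{\osc(K(f)):\osc(f)\leq1\}$ and $\Var_K(f)=K(f^2)-K(f)^2$. The Boltzmann-Gibbs transformation is $\Psi_G(\mu)(f)=\mu(Gf)/\mu(G)$. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $N$, $m$, the time horizon or the test function.

\section{Description of the models}

\subsection{Feynman-Kac models}

Let $\Xa_t$ be a c\`adl\`ag Markov process on $E$, with initial law $\mu_0$ and transitions $M_{s,t}$. Let $V_t(x)$ be a potential with values in an interval of length $v>0$. Adding a constant to $V$ does not change the normalized measures, so we assume that $0\leq V\leq v$. We set
\[
Q_{s,t}(f)(x)=\EE\Big(f(\Xa_t)\,e^{\int_s^tV_r(\Xa_r)dr}\,\Big|\,\Xa_s=x\Big),\qquad
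\Phi_{s,t}(\mu)=\frac{\mu Q_{s,t}}{\mu Q_{s,t}(1)},\qquad \mu_t=\Phi_{0,t}(\mu_0).
\]
For an integer $m\geq1$, the mesh times are $t_p=p/m$, and $\underline r=\lfloor mr\rfloor/m$. We define $Q^{(m)}_{s,t}$, $\Phi^{(m)}_{s,t}$ and $\mu^{(m)}_t$ at mesh times by replacing $V_r(\Xa_r)$ with $V_{\underline r}(\Xa_{\underline r})$. Both semigroups satisfy
\begin{equation}\label{sandwich}
M_{s,t}\leq Q_{s,t}\leq e^{v(t-s)}M_{s,t}.
\end{equation}
For $q\geq2$, the discretization error is measured by
\[
\Delta_m(q)=\sup\ \EE\Big(\Big|\int_k^t\big(V_r(\Xa_r)-V_{\underline r}(\Xa_{\underline r})\big)dr\Big|^q\,\Big|\,\Xa_k=x\Big)^{1/q}.
\]
The supremum is over $x\in E$, integers $k\geq0$ and mesh times $t\in[k,k+1]$. The two situations of~\cite{source} are the following.
\begin{itemize}
\item \textbf{Case (D):} $\Xa_t=X_{\lfloor t\rfloor}$ for a Markov chain $X_n$, and $V_t$ is constant between integer times. Then $\Delta_m(q)=0$.
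\item \textbf{Case (C):} $\Xa_t$ has generators $L_t$, It\^o's formula applies to $V_t(\Xa_t)$, and $(\partial_t+L_t)V_t$ and the carr\'e du champ $\Gamma_{L_t}(V_t,V_t)$ are uniformly bounded. Then $\Delta_m(q)\leq C_q/m$.
\end{itemize}
The last bound is obtained as in the appendix of~\cite{source}. The integral equals $\int_k^t(\underline r+1/m-r)\,dV_r(\Xa_r)$. Its drift part is $O(1/m)$. Its martingale part has jumps at most $v/m$ and an angle bracket $O(1/m^2)$, so the Burkholder-Rosenthal inequality applies. Our theorems are not restricted to these two cases.

\subsection{Mean field particle models}

Set $G_{t_p}=\exp(V_{t_p}/m)$. We consider any selection transitions $S_{t_p,\mu}$ such that, for some $\kappa>0$,
\begin{equation}\label{S}
\mu S_{t_p,\mu}=\Psi_{G_{t_p}}(\mu)\qquad\mbox{and}\qquad S_{t_p,\mu}(x,\{x\})\geq1-\kappa/m .
\end{equation}
The second condition is weaker than the first order expansion assumed in~\cite{source}. The three schemes described there satisfy (\ref{S}) with $\kappa$ equal to the supremum norm of the potential.

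The particles $(\xi^i_0)_{1\leq i\leq N}$ are independent with law $\mu_0$. Given the past up to time $t_p$, the particles $\xi^i_{t_{p+1}}$ are independent, with laws
\[
\big(S_{t_p,\mu^N_{t_p}}M_{t_p,t_{p+1}}\big)(\xi^i_{t_p},\cdot),\qquad\mbox{where}\quad\mu^N_t=\frac1N\sum_{1\leq i\leq N}\delta_{\xi^i_t}.
\]

We include exponential interacting jumps as the case $m=\infty$. The particles then move as independent copies of $\Xa$, and each one jumps according to a generator $\widehat L_{t,\mu^N_t}$. We assume that its rate is at most $\kappa$ and that $\mu(\widehat L_{t,\mu}(f))=\mu(V_tf)-\mu(V_t)\mu(f)$. In this case every time is a mesh time, $Q^{(\infty)}=Q$ and $\Delta_\infty(q)=0$.

\section{Statement of the main results}

Our first result needs no further hypothesis. For a mesh time $t$, set
\[
a(t)=1+\sum_{0\leq k<t}g_{k,t}\,\beta(P_{k,t}),\qquad
g_{k,t}=\sup_{x,y}\frac{Q^{(m)}_{k,t}(1)(x)}{Q^{(m)}_{k,t}(1)(y)},\qquad
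P_{k,t}(f)=\frac{Q^{(m)}_{k,t}(f)}{Q^{(m)}_{k,t}(1)},
\]
where the sum is over integers. Note that $a(t)\leq Ce^{vt}$.

\begin{theo}\label{theo1}
Let $c_0=e^v(1+2v+4\kappa)$. For all $N\geq1$, $1\leq m\leq\infty$, mesh times $t$, and $f$ with $\osc(f)\leq1$, we have
\[
\big|\EE\,\mu^N_t(f)-\mu^{(m)}_t(f)\big|\leq\frac{2c_0\,a(t)}N,\qquad
\EE\big(\mu^N_t(f)-\mu^{(m)}_t(f)\big)^2\leq\frac{8c_0\,a(t)}N .
\]
Moreover, for some $c=c(v,\kappa)$ and all $u>0$,
\[
\PP\big(|\mu^N_t(f)-\mu^{(m)}_t(f)|>u\big)\leq2\exp\big(-cNu^2/a(t)^2\big).
\]
\end{theo}

In case (C) we have $\|\mu^{(m)}_t-\mu_t\|_\tv\leq C_t/m$ by~\cite[Theorem 3.1]{source}. Thus the bias and variance estimates of~\cite{source} hold without the condition $N\geq m$, and for all bounded functions. In case (D) the factor $g_{k,n}^3$ of~\cite{source} is replaced by $g_{k,n}$. We show in section~\ref{sec-lower} that this exponent cannot be lowered.

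On a non compact space, $a(t)$ typically grows exponentially. Our main theorem replaces it by a constant under the following two conditions.

\begin{itemize}
\item[\textbf{(H1)}] There are a function $W:E\to[1,\infty[$ and constants $\lambda>v$ and $\mu_0(W)\leq b<\infty$ such that $M_{k,k+1}(W)\leq e^{-\lambda}W+b$ for all integers $k\geq0$.
\end{itemize}
We then set
\[
\theta=\frac\lambda v>1,\qquad R_0=\frac{e^vb}{1-e^{v-\lambda}},\qquad
\Pa_W=\{\mu\ \mbox{probability}:\mu(W)\leq R_0+1\},\qquad\Delta_m=\Delta_m\Big(\frac{2\theta}{\theta-1}\Big).
\]
\begin{itemize}
\item[\textbf{(H2)}] There are $K\geq1$ and $\gamma>0$ such that $\|\Phi_{k,n}(\mu)-\mu_n\|_\tv\leq Ke^{-\gamma(n-k)}$ for all integers $0\leq k\leq n$ and all $\mu\in\Pa_W$.
\end{itemize}
Neither condition involves $m$ or the particles. The uniform stability condition of~\cite{source} corresponds to $W=1$, in which case $\theta$ can be taken arbitrarily large.

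For time homogeneous models, \cite[Theorem 2.1]{cv} gives (H2) in the following situation. The generator satisfies $LW\leq-\lambda W+C$ with $\lambda>v$, for a locally bounded $W$ with relatively compact level sets. Compact sets are small, and on each of them the ratio $Q_{0,t}(1)(x)/Q_{0,t}(1)(y)$ is bounded uniformly in $t$. The examples in~\cite[Section 3]{cv} include birth and death processes and diffusions on $\mathbb R^d$. For an Ornstein-Uhlenbeck process with any bounded potential, they allow arbitrarily large $\theta$.

Define
\[
r_\theta(N)=\begin{cases}N^{1-\theta}&\mbox{if }1<\theta<2,\\ (1+\log N)/N&\mbox{if }\theta=2,\\ 1/N&\mbox{if }\theta>2.\end{cases}
\]

\begin{theo}\label{theo2}
Assume (H1) and (H2). There is a constant $C$, depending only on $(v,\kappa,\lambda,b,K,\gamma)$, such that for all $N\geq1$, $1\leq m\leq\infty$, mesh times $t$, and $f$ with $\osc(f)\leq1$,
\begin{align}
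\big|\EE\,\mu^N_t(f)-\mu_t(f)\big|&\leq C\,\big(r_\theta(N)+\Delta_m\big),\label{bias}\\
\EE\big(\mu^N_t(f)-\mu_t(f)\big)^2&\leq C\,\big(r_\theta(N)+\Delta_m^2\big).\label{mse}
\end{align}
If $\theta\neq2$, we also have for all $u>0$
\begin{equation}\label{dev}
\PP\big(|\mu^N_t(f)-\mu_t(f)|>u+C\Delta_m\big)\leq C\,\big(e^{-Nu^2/C}+N^{1-\theta}u^{-\theta}\big).
\end{equation}
\end{theo}

In case (C) with $\theta>2$, the bias is therefore at most $C(1/N+1/m)$ and the mean square error at most $C(1/N+1/m^2)$, uniformly in time. Our last result shows that the dependence on $N$ is optimal for every $\theta$.

\begin{theo}\label{theo3}
Let $v,\kappa>0$ and $\theta>1$. There are a model of type (D) satisfying (H1) with $\lambda=\theta v$ and (H2), an indicator function $f$, and constants $c,u_0,N_0>0$ with the following property. For every finite $m$, all selection transitions satisfying (\ref{S}), and all $N\geq N_0$,
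\[
\sup_n\big|\EE\,\mu^N_n(f)-\mu_n(f)\big|\geq c\,r_\theta(N),\qquad
\sup_n\EE\big(\mu^N_n(f)-\mu_n(f)\big)^2\geq c\,r_\theta(N),
\]
and, for $N^{1/\theta-1}\leq u\leq u_0$,
\[
\sup_n\PP\big(|\mu^N_n(f)-\mu_n(f)|>u\big)\geq c\,N^{1-\theta}u^{-\theta}.
\]
\end{theo}

In particular, (H1) and (H2) do not imply time-uniform exponential concentration, however large $\theta$ is. Three questions are not settled here. We do not identify the deviation bound at $\theta=2$. The model of theorem~\ref{theo3} is time inhomogeneous, and we do not prove lower bounds for homogeneous models. Unbounded potentials are not treated.

Section~\ref{sec-local} studies the sampling error over one unit of time, and section~\ref{sec-lyap} collects the consequences of (H1) and (H2). Theorems~\ref{theo1} and~\ref{theo2} are proved in section~\ref{sec-first}, and theorem~\ref{theo3} in section~\ref{sec-lower}. Two technical proofs are given in the appendix.

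\section{Local sampling errors}\label{sec-local}

To treat the initial condition like any other step, we extend the model to negative times. There we take $V=0$ and no selection, and we redraw $\Xa$ from $\mu_0$ at each integer $k\leq0$. Then (H1) and (H2) hold for all $k\in\mathbb Z$, and $\Phi_{-1,t}(\mu)=\mu_t$ for every $\mu$ and $t\geq0$. We write $\Fa_k$ for the history of the particles up to time $k$, and $\EE_k$, $\PP_k$ for conditioning on it.

Fix an integer $k$ and a mesh time $t\in\,]k,k+1]$. Set $Q=Q^{(m)}_{k,t}$ and
\[
\nu^N=Z\,\mu^N_t,\qquad Z=\prod_{k\leq t_p<t}\mu^N_{t_p}(G_{t_p})\in[1,e^v],\qquad
D(\varphi)=\nu^N(\varphi)-\mu^N_kQ(\varphi).
\]
For $m=\infty$ we take $Z=\exp\int_k^t\mu^N_s(V_s)ds$. The test functions $\varphi$ below are bounded and may depend on $\Fa_k$.

\begin{lem}\label{lem-local}
We have $\EE_kD(\varphi)=0$ and $\EE_kD(\varphi)^2\leq c_0\,\mu^N_kQ(\varphi^2)/N$. Moreover, for some $c_1=c_1(v,\kappa)\geq1$,
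\begin{equation}\label{laplace}
\|\varphi\|\leq1/c_1\quad\Longrightarrow\quad\log\EE_k\,e^{ND(\varphi)}\leq c_1N\,\mu^N_kQ(\varphi^2).
\end{equation}
\end{lem}

The proof is in the appendix. Note that the lemma gives $\EE_k|D(\varphi)|\leq2\mu^N_kQ(|\varphi|)$. We set
\[
\omega(x)=|x|\wedge x^2\qquad\mbox{and}\qquad\omega_N(x)=|x|\wedge(x^2/N).
\]

\begin{cor}\label{cor-local}
We have
\begin{equation}\label{orlicz}
\EE_k\,\omega(D(\varphi))\leq C\,\mu^N_kQ(\omega_N(\varphi)).
\end{equation}
Suppose that $|\varphi|\leq y$. For $z>0$, set $H=\mu^N_kQ(|\varphi|)$ and $\zeta=y/(Nz)$. Then
\begin{equation}\label{bernstein}
\PP_k(|D(\varphi)|>z)\leq2\exp\Big(-\frac{Nz^2}{4c_1y(H+z)}\Big),
\end{equation}
and for all $A\geq1$ and $q>0$,
\begin{equation}\label{prefactor}
H\leq Az\zeta^{-1/2}\quad\Longrightarrow\quad\PP_k(|D(\varphi)|>z)\leq C_{A,q}\,\zeta^q\,H/z .
\end{equation}
\end{cor}
\begin{proof}
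For (\ref{orlicz}), write $\varphi=\varphi1_{|\varphi|\leq N}+\varphi1_{|\varphi|>N}$ and use $\omega(x+x')\leq4x^2+2|x'|$.

By (\ref{laplace}), we have $\log\EE_ke^{sD(\varphi)}\leq c_1s^2yH/N$ for $|s|\leq N/(c_1y)$. The choice $|s|=Nz/(2c_1y(H+z))$ gives (\ref{bernstein}).

If $\zeta\geq1$, then (\ref{prefactor}) follows from Markov's inequality. If $\zeta<1$, take $s=\zeta^{-1/4}/(c_1z)$. Then $c_1s^2yH/N\leq\zeta^{1/2}H/z\leq A$, so $\EE_k[\cosh(sD(\varphi))-1]\leq C_AH/z$. Since $\cosh(sz)-1\geq\zeta^{-q}/C_q$, Markov's inequality again gives the result.
\end{proof}

\section{Lyapunov estimates}\label{sec-lyap}

Throughout this section we assume (H1). We set $w=W^a$ with $a=(1+\theta)/(2\theta)\in\,]1/\theta,1[$, and for integers $i\geq0$,
\[
y_i=e^{vi},\qquad\varphi_i=y_i\wedge\big(y_i^{1-\theta}W\big),\qquad\iota(x)=\min\{i\geq0:W(x)\leq y_i^\theta\}.
\]
The process needs about $\iota(x)$ units of time to come back from $x$, and its weight can grow by a factor $y_{\iota(x)}$ meanwhile. Since $y_i^\theta=e^{\lambda i}$, we have
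\begin{equation}\label{level}
i\leq\iota(x)\quad\Longrightarrow\quad y_i^\theta\leq e^\lambda W(x)\quad\mbox{and}\quad y_i\leq e^\lambda\varphi_i(x).
\end{equation}
By (\ref{sandwich}), both semigroups satisfy
\begin{equation}\label{drift}
Q_{k,k+1}(1)\geq1,\qquad Q_{k,k+1}(W)\leq e^{v-\lambda}W+e^vb .
\end{equation}
Hence $\mu_k(W)\leq R_0$, and $\Phi_{k,n}$ maps $\Pa_W$ into itself. The same holds for the discretized flow.

\subsection{Feynman-Kac semigroups}

Given $f$, we set
\[
\overline Q_{k,n}=\frac{Q_{k,n}}{\mu_kQ_{k,n}(1)},\qquad h_{k,n}=\overline Q_{k,n}(1),\qquad\psi_{k,n}=\overline Q_{k,n}\big(f-\mu_n(f)\big).
\]
The operators $\overline Q_{k,n}$ form a semigroup, and $y_j^{-1}M_{k,k+j}\leq\overline Q_{k,k+j}\leq y_jM_{k,k+j}$. The next lemma applies to the exact flow or to the discretized one, whichever satisfies (H2).

\begin{lem}\label{lem-sg}
There is $\alpha\in\,]0,\lambda-v[$ such that, with $j=n-k$, for all $\mu\in\Pa_W$ and $|f|\leq w$,
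\begin{equation}\label{sg1}
C^{-1}\leq\mu(h_{k,n})\leq C,\qquad|\Phi_{k,n}(\mu)(f)-\mu_n(f)|\leq Ce^{-\alpha j}.
\end{equation}
Moreover, with $i=\iota(x)\wedge j$,
\begin{equation}\label{sg2}
(Cy_i)^{-1}\leq h_{k,n}(x)\leq Cy_i,\qquad|\psi_{k,n}(x)|\leq Cy_i\,e^{-\alpha(j-i)}.
\end{equation}
The bound on $\psi_{k,n}(x)$ holds if $\osc(f)\leq1$, and also if $|f|\leq w$ and $\iota(x)\leq j$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{product}
\mu(h_{k,n})=\prod_{k\leq l<n}\frac{\Phi_{k,l}(\mu)(Q_{l,l+1}(1))}{\mu_l(Q_{l,l+1}(1))}\qquad\mbox{with}\quad1\leq Q_{l,l+1}(1)\leq e^v.
\end{equation}
By (H2), the logarithms of the factors are summable, which gives the first bound in (\ref{sg1}). The second follows from (H2) and H\"older's inequality $|\sigma|(w)\leq|\sigma|(W)^a|\sigma|(1)^{1-a}$, applied to $\sigma=\Phi_{k,n}(\mu)-\mu_n$.

Thus $|\mu(\psi_{k,n})|\leq Ce^{-\alpha j}$ on $\Pa_W$. Take $\mu=(1-s)\mu_k+s\delta_x$ with $s=1/W(x)$. Since $\mu_k(\psi_{k,n})=0$, we get $|\psi_{k,n}|\leq CWe^{-\alpha j}$.

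Suppose that $i=\iota(x)\leq j$. Then $M_{k,k+i}(W)(x)\leq1+b/(1-e^{-\lambda})$, so $\delta_xM_{k,k+i}\in\Pa_W$. We obtain (\ref{sg2}) by writing $h_{k,n}=\overline Q_{k,k+i}(h_{k+i,n})$ and $\psi_{k,n}=\overline Q_{k,k+i}(\psi_{k+i,n})$. If $\iota(x)>j$, it suffices to compare $\overline Q_{k,n}$ with $M_{k,n}$.
\end{proof}

The following proposition, proved in the appendix, transfers stability to the discretized flow.

\begin{prop}\label{prop-disc}
Assume (H1) and (H2). Then $\|\mu^{(m)}_t-\mu_t\|_\tv\leq C\Delta_m$ at all mesh times. Moreover, there is $\Delta_\star>0$ such that the discretized flow satisfies (H2) whenever $\Delta_m\leq\Delta_\star$. All the constants depend only on $(v,\lambda,b,K,\gamma)$.
\end{prop}

\subsection{The mass of remote particles}

Set $Y_{k,i}=\mu^N_k(\varphi_i)$. We write $Q_k$ and $D_k$ for the objects of section~\ref{sec-local} with $t=k+1$. Since $\mu^N_{k+1}\leq\nu^N$, lemma~\ref{lem-local} and (\ref{drift}) give by induction
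\begin{equation}\label{moment}
\EE\,\mu^N_{k+1}(W)\leq\EE\,\mu^N_kQ_k(W)\leq R_0,\qquad\mbox{hence}\qquad
\EE\,Y_{k+1,i}\leq\EE\,\mu^N_kQ_k(\varphi_i)\leq R_0y_i^{1-\theta}.
\end{equation}
By (H1) and Jensen's inequality, we also have
\begin{equation}\label{shift}
Q_k(\varphi_i)\leq\varphi_{i+1}+e^vb\,y_i^{1-\theta}.
\end{equation}

\begin{lem}\label{lem-weak}
For all $k$, $i$ and $u\geq4R_0y_i^{1-\theta}$, we have $\PP(Y_{k,i}>u)\leq CN^{1-\theta}u^{-\theta}$.
\end{lem}
\begin{proof}
Let $I$ be the least integer $l\geq i$ with $y_l\geq Nu$. For $i\leq l\leq I$, set $k_l=k-(l-i)$ and $X_l=Y_{k_l,l}$. For $i\leq l<I$, define
\[
\zeta_l=\frac{y_l}{Nu}<1,\qquad z_l=\frac{1-e^{-v/4}}4\,u\,\zeta_l^{1/4},\qquad u_I=\frac u2,\qquad u_l=u_{l+1}+e^vb\,y_l^{1-\theta}+z_l .
\]
Summing the two geometric series gives $u_l\leq u/2+R_0y_i^{1-\theta}+u/4\leq u$. Therefore
\[
\PP(X_i>u)\leq\PP(X_I>u/2)+\sum_{i\leq l<I}\PP(X_{l+1}\leq u_{l+1},\ X_l>u_l).
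\]
By (\ref{moment}), the first term is at most $2R_0(Nu)^{1-\theta}/u$.

Let $H_l=\mu^N_{k_{l+1}}Q_{k_{l+1}}(\varphi_l)$, so that $X_l\leq H_l+D_{k_{l+1}}(\varphi_l)$. On the event $\{X_{l+1}\leq u_{l+1}\}$, (\ref{shift}) gives $H_l\leq u_l-z_l\leq u$. On this event, $X_l>u_l$ thus forces $D_{k_{l+1}}(\varphi_l)>z_l$. We apply (\ref{prefactor}) with $y=y_l$ and $z=z_l$. Here $\zeta$ is a constant multiple of $\zeta_l^{3/4}$, and $z\zeta^{-1/2}\geq cu\geq cH_l$. Choosing $q$ large, we bound the $l$-th term by
\[
C\zeta_l^\theta\,\EE(H_l)/u\leq C\zeta_l^\theta\,y_l^{1-\theta}/u=CN^{1-\theta}u^{-\theta}\zeta_l .
\]
The sum of the $\zeta_l$ is bounded, and the lemma follows.
\end{proof}

Let $B_k$ be the least $y_l$ such that $\mu^N_k(W\leq y_l^\theta)\geq1/2$. If $B_k>y_l$, then $Y_{k,l}>y_l/2$. Hence there is a constant $B_\star\geq1$ such that
\begin{equation}\label{tailB}
\PP(B_k>u)\leq CN^{1-\theta}u^{-\theta}\qquad\mbox{for }u\geq B_\star .
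\end{equation}

\section{First order decompositions}\label{sec-first}

In sections~\ref{sec-back} to~\ref{sec-dev} we drop the superscript $(m)$, so that $Q$, $\Phi$ and $\mu_t$ refer to the discretized model. We fix $f$ with $\osc(f)\leq1$.

\subsection{Proof of theorem~\ref{theo1}}\label{sec-back}

Fix the horizon $t$. For $s\leq t$, set
\[
F_s=\Phi_{s,t}(\mu^N_s)(f)-\mu_t(f)=\frac{\mu^N_s(\psi_{s,t})}{\mu^N_s(h_{s,t})}.
\]
Then $F_{-1}=0$, $|F_s|\leq1$, and $F_t$ is the error. For an integer $-1\leq k<t$, let $k'=(k+1)\wedge t$ and $\delta_k=F_{k'}-F_k\in[-1,1]$. Expanding $F_{k'}^2-F_k^2$ gives
\begin{equation}\label{sum}
|\EE F_t|\leq\sum_k\EE|\EE_k\delta_k|,\qquad\EE F_t^2\leq\sum_k\big(\EE\,\delta_k^2+2\,\EE|\EE_k\delta_k|\big).
\end{equation}
We use the notation of section~\ref{sec-local} on $[k,k']$, and set
\[
h=h_{k',t},\qquad\chi=\psi_{k',t}-F_k\,h,\qquad\rho=\frac{\nu^N(h)}{\mu^N_kQ(h)}=1+\frac{D(h)}{\mu^N_kQ(h)}.
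\]
Since $\mu^N_kQ(\chi)=0$, we have
\begin{equation}\label{ratio}
\delta_k=\frac{D(\chi)}{\nu^N(h)},\qquad\rho\,\delta_k=\frac{D(\chi)}{\mu^N_kQ(h)},\qquad\EE_k\delta_k=\EE_k\big[(1-\rho)\delta_k\big].
\end{equation}

Write $g=g_{k',t}$ and $\beta=\beta(P_{k',t})$, with $g=\beta=1$ if $k'=t$. Both $F_k$ and $F_{k'}$ are averages of $P_{k',t}(f)-\mu_t(f)$. Hence $|\chi|\leq\beta h$ and $|\delta_k|\leq\beta$, and so
\begin{equation}\label{pathwise}
|\delta_k|\leq|\rho\,\delta_k|+\beta\,|1-\rho|.
\end{equation}
Since $Q(1)\geq1$, we have $\|h\|\leq g\,\mu^N_kQ(h)$. Lemma~\ref{lem-local} then gives $\EE_k(1-\rho)^2\leq c_0g/N$ and $\EE_k(\rho\,\delta_k)^2\leq c_0g\beta^2/N$. By (\ref{ratio}), (\ref{pathwise}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{onestep}
\EE_k\delta_k^2\leq4c_0g\beta^2/N,\qquad|\EE_k\delta_k|\leq2c_0g\beta/N .
\end{equation}
With (\ref{sum}), this proves the first two estimates.

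Since $|D(\varphi)|\leq2e^v\|\varphi\|$, inequality (\ref{bernstein}) shows that $D(\varphi)$ has a conditional sub-Gaussian norm at most $C\|\varphi\|/\sqrt N$. By (\ref{pathwise}), the sub-Gaussian norm of $\delta_k$ is at most $Cg\beta/\sqrt N$. The triangle inequality for this norm gives the last estimate.\hfill$\blacksquare$

\subsection{Time-uniform bias and variance estimates}\label{sec-bv}

Here and in section~\ref{sec-dev}, we assume that the discretized model satisfies (H1) and (H2), and that the horizon is an integer $n$. We write $k=n-j$. By (\ref{sg2}) and (\ref{level}),
\begin{equation}\label{apriori}
\mu^N_k(h_{k,n})\geq\frac1{CB_k},\qquad|F_k|\leq CB_k\sum_{0\leq i\leq j}e^{-\alpha(j-i)}Y_{k,i}.
\end{equation}
In particular $\mu^N_kQ(h)\geq1/(CB_k)$ and $\nu^N(h)\geq1/(CB_{k+1})$. Set $J=(\log N)/v$, $s_N=N^{1-(\theta\wedge2)}$, and
\[
(\sigma_j,\tau_j)=\begin{cases}
\big(e^{-(j-J)_+},\ e^{-|j-J|}\big)&\mbox{if }\theta<2,\\
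\big(e^{-(j-J)_+},\ e^{-(j-J)_+}\big)&\mbox{if }\theta=2,\\
\big(e^{-j},\ e^{-j}\big)&\mbox{if }\theta>2.
\end{cases}
\]
For $i\leq j$, one checks that
\begin{equation}\label{profile}
\sigma_i\leq e^{j-i}\sigma_j,\qquad\tau_i\leq e^{j-i}\tau_j,\qquad\sigma_j\tau_i\leq\tau_j .
\end{equation}
For every $c>0$ we have $s_N\sum_j\tau_j^c\leq C_c\,r_\theta(N)$. By (\ref{sum}), the next proposition therefore bounds $|\EE F_n|$ and $\EE F_n^2$ by $Cr_\theta(N)$.

\begin{prop}\label{prop-inc}
For $j\geq1$ and $k=n-j$, we have $\EE\,\delta_k^2+\EE|\EE_k\delta_k|\leq Cs_N\tau_j^c$.
\end{prop}
\begin{proof}
\emph{Step 1: the size of $F_k$.} We first show that
\begin{equation}\label{excess}
\EE\,(Y_{k,i}-C\sigma_i^c)_+\leq Cs_N\sigma_i^c .
\end{equation}
For $\theta\leq2$ and $i\leq J$, this follows by integrating lemma~\ref{lem-weak} over $u\geq4R_0$. For $\theta\leq2$ and $i>J$, it follows from (\ref{moment}), because $y_i^{1-\theta}=s_N\sigma_i^{\lambda-v}$. For $\theta>2$, we take the geometric mean of lemma~\ref{lem-weak} and of Markov's inequality, with weights $1/(\theta-1)$ and $(\theta-2)/(\theta-1)$. This gives $\PP(Y_{k,i}>u)\leq Cy_i^{2-\theta}/(Nu^2)$, which we integrate over $u\geq4R_0y_i^{1-\theta/2}$.

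By (\ref{apriori}), (\ref{profile}) and (\ref{excess}), after decreasing $c$,
\[
|F_k|\leq CB_k(\sigma_j^c+X)\qquad\mbox{for some }X\geq0\mbox{ with }\EE X\leq Cs_N\sigma_j^c .
\]
The events $\{B_k>B_\star\sigma_j^{-c/4}\}$ and $\{X>\sigma_j^{c/2}\}$ have probability at most $Cs_N\sigma_j^{c/4}$. Outside them, $|F_k|\leq C\sigma_j^{c/4}$. Also, $\sigma_j=\tau_j$ unless $\sigma_j=1$, and in that case $|F_k|\leq\sigma_j$ always holds. Changing $c$, we conclude that the $\Fa_k$-measurable event $A=\{|F_k|\leq C\sigma_j^c\}$ satisfies $\PP(A^{\rm c})\leq Cs_N\tau_j^c$. As $|\delta_k|\leq1$, it remains to work on $A$.

\emph{Step 2: the sampling errors.} In each of the three regimes,
\[
\omega_N(y_i)/y_i^\theta=y_i^{1-\theta}\wedge\big(y_i^{2-\theta}/N\big)\leq s_N\tau_i^c .
\]
With $i=\iota(x)\wedge(j-1)$, (\ref{sg2}) gives $h(x)\leq Cy_i$ and, on $A$, $|\chi(x)|\leq Cy_i(e^{-\alpha(j-i)}+\sigma_j^c)$. Using (\ref{level}) and (\ref{profile}), we get $\omega_N(h)\leq Cs_NW$ and $\omega_N(\chi)1_A\leq Cs_N\tau_j^cW$. By (\ref{orlicz}) and (\ref{moment}),
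\begin{equation}\label{omega}
\EE\,\omega(D(h))\leq Cs_N,\qquad\EE\big[\omega(D(\chi))1_A\big]\leq Cs_N\tau_j^c .
\end{equation}
Let $\Xi=|D(\chi)|\,(1\wedge|D(h)|)$. For $0<\varepsilon\leq1$ we have $\Xi\leq\varepsilon^{-1}\omega(D(\chi))+\varepsilon\,\omega(D(h))$. With $\varepsilon=\tau_j^{c/2}$, this gives
\begin{equation}\label{Xi}
\EE[\Xi1_A]\leq Cs_N\tau_j^{c/2}.
\end{equation}

\emph{Step 3: the denominators.} Let $B=B_k\vee B_{k+1}\geq1$. By (\ref{ratio}), (\ref{apriori}) and $|\delta_k|\leq1$,
\[
\delta_k^2\leq C\big(1\wedge B^2\omega(D(\chi))\big),\qquad|(1-\rho)\delta_k|\,1_{\rho\leq2}\leq C\big(1\wedge B^2\Xi\big).
\]
On $\{\rho>2\}$ we have $|(1-\rho)\delta_k|\leq\rho|\delta_k|\leq CB_k|D(\chi)|$ and $1\leq CB_k(1\wedge|D(h)|)$. Since $\EE_k[\rho|\delta_k|]\leq1$, it follows that
\[
\EE_k\big[|(1-\rho)\delta_k|\,1_{\rho>2}\big]\leq C\big(1\wedge B_k^2\,\EE_k\Xi\big).
\]
Finally, let $X\geq0$ satisfy $\EE X\leq Cs_N\tau$ with $0<\tau\leq1$. Taking $u=B_\star\tau^{-1/3}$ in (\ref{tailB}) gives
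\[
\EE\big(1\wedge B^2X\big)\leq u^2\,\EE X+\PP(B>u)\leq Cs_N\tau^{1/3}.
\]
We apply this to $\omega(D(\chi))1_A$, to $\Xi1_A$ and to $\EE_k[\Xi1_A]$. By (\ref{omega}), (\ref{Xi}) and the last identity in (\ref{ratio}), the proposition follows.
\end{proof}

\subsection{Deviation estimates}\label{sec-dev}

Suppose that $\theta\neq2$. We first bound the sampling error for a function dominated by a single $\varphi_i$.

\begin{lem}\label{lem-level}
There is $\delta\in\,]0,\theta-1]$ with the following property. If $\varphi$ is $\Fa_k$-measurable, $|\varphi|\leq\varphi_i$, $z>0$ and $\zeta=y_i/(Nz)$, then
\[
\PP(|D_k(\varphi)|>z)\leq CN^{1-\theta}z^{-\theta}\,(\zeta\wedge\zeta^{-1})^\delta+2\exp\big(-cNz^2y_i^{\theta-2}\big)\,1_{\theta>2}.
\]
\end{lem}
\begin{proof}
Let $H=\mu^N_kQ_k(|\varphi|)$, so that $\EE H\leq R_0y_i^{1-\theta}$. Markov's and Chebyshev's inequalities give the bounds $CN^{1-\theta}z^{-\theta}\zeta^{1-\theta}$ and $CN^{1-\theta}z^{-\theta}\zeta^{2-\theta}$. They settle the cases $\zeta\geq1$ and $\theta<2$.

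Let $\zeta<1$ and $\theta>2$, and put $x=z\zeta^{-1/2}\geq z$. By (\ref{shift}) and lemma~\ref{lem-weak}, we have $H\leq C(y_i^{1-\theta}\vee x)$ outside an $\Fa_k$-measurable event of probability at most $CN^{1-\theta}z^{-\theta}\zeta^{\theta/2}$. If $y_i^{1-\theta}\geq x$, then (\ref{bernstein}) gives the exponential term. Otherwise (\ref{prefactor}) with $q=\theta$ gives the bound $C\zeta^\theta\,\EE(H)/z\leq CN^{1-\theta}z^{-\theta}\zeta$.
\end{proof}

\begin{prop}\label{prop-dev}
For $u>0$, we have $\PP(|F_n|>Cu)\leq C(e^{-cNu^2}+N^{1-\theta}u^{-\theta})$.
\end{prop}
\begin{proof}
We may assume that $N^{-1/2}\leq u\leq1$. For $0<x\leq1$, apply (\ref{apriori}) on the event where $B_k\leq B_\star$ and $Y_{k,i}\leq4R_0y_i^{1-\theta}+xe^{\alpha(j-i)/2}$ for all $i\leq j$. By lemma~\ref{lem-weak} and (\ref{tailB}),
\[
\PP\big(|F_{n-j}|>C(e^{-\alpha j}+x)\big)\leq CN^{1-\theta}x^{-\theta}.
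\]
Let $\ell=\lceil\alpha^{-1}\log(1/u)\rceil$. We use this bound with $x=u$ for $j=\ell$, and with $x=\sqrt u$ for $1\leq j\leq\ell$. Define
\[
A_j=\{|F_{n-j}|\leq C(e^{-\alpha j}+\sqrt u)\}.
\]
Since $\ell u^{\theta/2}\leq C$, the following holds outside an event of probability $CN^{1-\theta}u^{-\theta}$: we have $|F_{n-\ell}|\leq Cu$, and for all $1\leq j\leq\ell$ the event $A_j$ occurs and $B_{n-j+1}\leq B_\star$. By (\ref{ratio}), we then have
\[
|F_n|\leq Cu+C\sum_{1\leq j\leq\ell}|D_{n-j}(\chi_j1_{A_j})|,
\]
where $\chi_j$ is the function $\chi$ at step $k=n-j$.

Split $\chi_j1_{A_j}$ according to the value $i$ of $\iota(x)\wedge(j-1)$. By (\ref{sg2}) and (\ref{level}),
\[
\chi_j1_{A_j}=C\sum_{0\leq i<j}a_{j,i}\,\chi_{j,i},\qquad|\chi_{j,i}|\leq\varphi_i,\qquad a_{j,i}=e^{-\alpha(j-i)}\vee\sqrt u\leq1 .
\]
Note that $\sum_{i<j\leq\ell}a_{j,i}^{1/2}\leq C$ for each fixed $i$. For a small $\varepsilon>0$, set
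\[
d_i=\frac{y_i}{Nu}\wedge\frac{Nu}{y_i},\qquad z_{j,i}=u\,a_{j,i}^{-1/2}\big(y_i^{-\varepsilon}+d_i^\varepsilon\big).
\]
If $|D_{n-j}(\chi_{j,i})|\leq z_{j,i}$ for all $i<j\leq\ell$, then $|F_n|\leq Cu$. It remains to sum the bounds of lemma~\ref{lem-level} over these pairs.

For $z=ur$ we have $\zeta\wedge\zeta^{-1}\leq d_i\,(r\vee r^{-1})$. Here $r\geq a_{j,i}^{-1/2}d_i^\varepsilon$ and $\theta-\delta\geq1$. So for small $\varepsilon$, the first term of the lemma is at most $CN^{1-\theta}u^{-\theta}d_i^{\delta/2}a_{j,i}^{1/2}$. For $\theta>2$ and $3\varepsilon\leq\theta-2$, the second term is at most
\[
2\exp\big(-cNu^2y_i^\varepsilon/a_{j,i}\big)\leq Ce^{-cNu^2/2}\,y_i^{-\varepsilon}a_{j,i},
\]
because $Nu^2\geq1$. Both bounds are summable over $(i,j)$, with the required totals.
\end{proof}

\subsection{Proof of theorem~\ref{theo2}}

If $\Delta_m>\Delta_\star$, the three estimates are trivial for large $C$. Otherwise the discretized flow satisfies (H2), by proposition~\ref{prop-disc}. The same proposition shows that it suffices to prove the estimates with $\mu^{(m)}_t$ in place of $\mu_t$ and without the terms in $\Delta_m$. For integer times, this is done in sections~\ref{sec-bv} and~\ref{sec-dev}.

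Let $t\in\,]n,n+1[$ be a mesh time. In the notation of section~\ref{sec-back}, the error is $\delta_n+F_n$. By (\ref{onestep}) and the lines after it, $\delta_n$ has mean and second moment $O(1/N)$, and a sub-Gaussian norm $O(N^{-1/2})$. With $\psi=\psi_{n,t}$ and $h=h_{n,t}$, we have
\[
F_n=\frac{\mu^N_n(\psi)}{\mu^N_n(h)}=\mu^N_n(\psi)-\frac{\mu^N_n(\psi)\,(\mu^N_n(h)-1)}{\mu^N_n(h)}.
\]
Here $|\psi|\leq e^v$, $e^{-v}\leq h\leq e^v$, $\mu^{(m)}_n(\psi)=0$ and $\mu^{(m)}_n(h)=1$. The estimates at time $n$, applied to $\psi$ and $h$, give the estimates at time $t$.\hfill$\blacksquare$

\section{Lower bounds}\label{sec-lower}

We work in case (D), with $E=\{0,1,2,\ldots\}$, $f=1_{\{x\geq1\}}$ and $V=vf$. The chain always moves from $x\geq1$ to $x-1$.

A \emph{block} is specified by a horizon $n$ and weights $\pi_1,\ldots,\pi_{n-1}$. The chain starts from $0$. At time $n-j$, a chain sitting at $0$ jumps to $j+1$ with probability $\pi_j$. It makes no other jump from $0$. Thus every excursion lasts through time $n$, and all particles are back at $0$ at time $n+1$.

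\subsection{Analysis of one block}

\begin{prop}\label{prop-block}
There are $\eta,c>0$, depending only on $(v,\kappa)$, with the following property. Assume that $\sum_j\pi_jy_j\leq1/8$, and that $\pi_j=0$ whenever $y_j>\eta N$. Set $\Upsilon=N^{-1}\sum_j\pi_jy_j^2$. Then for every finite $m$,
\[
\mu_n(f)-\EE\,\mu^N_n(f)\geq c\,\Upsilon,\qquad\EE\big(\mu^N_n(f)-\mu_n(f)\big)^2\geq c\,\Upsilon .
\]
If only one weight $\pi_j$ is nonzero and $N\pi_j\leq1/16$, then
\[
\PP\big(\mu^N_n(f)-\mu_n(f)>y_j/(16N)\big)\geq c\,N\pi_j .
\]
\end{prop}
\begin{proof}
We follow the proportion $U$ of nonzero particles, counting selections and mutations as separate steps. Its conditional mean after a step is given by the same map as for the limiting flow. In terms of the odds $o=x/(1-x)$, these maps are $o\mapsto e^{v/m}o$ for a selection, and $o\mapsto(o+\pi_j)/(1-\pi_j)$ for a mutation. As functions of $x$ they are increasing and concave.

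Consider a step after which a selection time $s$ remains, and let $y=e^{vs}$. The composition of the later maps is $o\mapsto Ao+B$, with $y\leq A\leq2y$ and $0\leq B\leq(1/4)\wedge(A-y)$. In the variable $x$ it reads
\[
T(x)=1-\frac{1-x}{L(x)},\qquad L(x)=1+B+dx,\qquad y-1\leq d:=A-1-B\leq A .
\]
Let $U$ be the proportion after this step. In the next three displays, all moments are conditional on the past of the step, and $\overline U=\EE U$. Since $T$ is an affine function of $1/L$ when $d>0$, a direct computation gives
\begin{equation}\label{gap}
\mathcal G:=T(\overline U)-\EE\,T(U)=\frac{Ad}{L(\overline U)^2}\ \EE\,\frac{(U-\overline U)^2}{L(U)},\qquad
d\ {\rm Cov}(U,T(U))=L(\overline U)\,\mathcal G .
\end{equation}
Since $L\geq1$, $0\leq T'\leq A$ and $d\,\overline U\leq L(\overline U)$, we get
\begin{equation}\label{gapup}
\mathcal G\vee\Var T(U)\leq A^2\Var U,\qquad\overline U\,\mathcal G\leq A\Var U .
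\end{equation}
By (\ref{varS}) in the appendix,
\begin{equation}\label{varU}
\Var U\leq C\,\overline U/(mN)\ \mbox{ at a selection},\qquad\Var U\leq\pi_j/N\ \mbox{ at a mutation}.
\end{equation}

Along the steps, $T(U)$ is a supermartingale that goes from $\mu_n(f)$ to $\mu^N_n(f)$. Its Doob decomposition reads
\[
\mu^N_n(f)-\mu_n(f)=\mathcal M-\mathcal A,
\]
where $\mathcal A$ is the sum of the gaps $\mathcal G$, and $\mathcal M$ is the final value of a centered martingale.

\emph{Upper bounds.} By Jensen's inequality, the unconditional mean of $U$ is at most the corresponding value for the limiting flow. Hence it is at most $(2/y)\sum\pi_jy_j$, where the sum is over the mutations already performed. Summing (\ref{gapup}) and (\ref{varU}) over the steps, we obtain
\[
\EE\mathcal A+\EE\mathcal M^2\leq C\,\Upsilon\qquad\mbox{and}\qquad0\leq\mathcal A\leq C\eta .
\]
The second bound is pathwise. It uses $\mathcal G\leq Cy/(mN)$ at a selection, and the fact that $U=0$ as long as $y>\eta N$.

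\emph{Lower bounds.} Let $\eta\leq1/2$. Just before the mutation at time $n-j$, the proportion has mean at most $1/(4y_j)$. So it is at most $1/(2y_j)$ with probability at least $1/2$. On this event, $L(\overline U)\leq4$ and $\Var U\geq\pi_j/(4N)$. The increment of $NU$ is binomial, so $\EE(U-\overline U)^3\leq(\Var U)/N$. By the Cauchy-Schwarz inequality,
\[
\EE\,\frac{(U-\overline U)^2}{L(U)}\geq\frac{(\Var U)^2}{\EE[(U-\overline U)^2L(U)]}\geq\frac{\Var U}{L(\overline U)+d/N}\geq\frac{\Var U}5 .
\]
By (\ref{gap}), both $\mathcal G$ and $\Var T(U)\geq{\rm Cov}(U,T(U))^2/\Var U$ are at least $c\,\pi_jy_j^2/N$. Hence $\EE\mathcal A\geq c\Upsilon$ and $\EE\mathcal M^2\geq c\Upsilon$, with constants that do not depend on $\eta$. Since $\EE\mathcal A^2\leq C\eta\Upsilon$, the first two assertions follow for small $\eta$.

\emph{A single weight.} Write $\pi=\pi_j$, $y=y_j$, $X=\mu^N_n(f)$ and $z=y/(8N)$. We have $\pi y/2\leq\mu_n(f)\leq\pi y\leq z/2$ and $\Upsilon\leq\eta\pi y$. For small $\eta$, the upper bounds above give $\EE X\geq\pi y/4$ and $\EE X^2\leq C\pi y^2/N$. Selection creates no new state, so $\PP(X>0)\leq N\pi$. Therefore
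\[
\pi y/4\leq\EE X\leq zN\pi+\big(\EE X^2\ \PP(X>z)\big)^{1/2},
\]
which yields $\PP(X>z)\geq cN\pi$.
\end{proof}

Take the single weight $\pi_{n-1}=1/(8y_{n-1})$ and $N\geq e^{vn}/\eta$. The bias and the mean square error are then at least $ce^{vn}/N$, while $g_{k,n}\leq e^{v(n-k)}$. So the exponent of $g_{k,n}$ in the bias and variance estimates of theorem~\ref{theo1} is optimal.

\subsection{Proof of theorem~\ref{theo3}}

Choose $\varepsilon\in\,]0,1]$ with $\varepsilon\sum_{j\geq1}y_j^{1-\theta}\leq1/8$. To each finite nonempty set $I$ of positive integers, associate the block with horizon $1+\max I$ and weights $\pi_j=\varepsilon y_j^{-\theta}1_{j\in I}$. The model runs all these blocks one after the other. Each block starts when the previous one has returned to $0$.

For the block $I=\{j\geq1:y_j\leq\eta N\}$ and large $N$, we have
\[
\Upsilon=\frac\varepsilon N\sum_{j\in I}y_j^{2-\theta}\geq c\,r_\theta(N).
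\]
Proposition~\ref{prop-block} gives the first two assertions. For the third, take $u_0=\eta e^{-v}/16$ and $I=\{j\}$, where $j$ is the least integer with $y_j\geq16Nu$. Then $y_j\leq\eta N$ and $cN^{1-\theta}u^{-\theta}\leq N\pi_j\leq1/16$.

Condition (H1) holds with $W(x)=e^{\lambda x}$ and $b=1+e^\lambda$. It remains to check (H2). For integers $l\leq n$, we claim that
\begin{equation}\label{zero}
\|\Phi_{l,n}(\delta_0)-\mu_n\|_\tv\leq Cy_{n-l}^{1-\theta}.
\end{equation}
If $l$ is not later than the start of the block containing $n$, the two measures are equal. Otherwise they are carried by the same two points. Their odds differ only through the excursions started at times $l'\leq l$ in that block, hence by at most $2\sum_{l'\leq l}y_{n-l'}^{-\theta}\,y_{n-l'}$. This proves (\ref{zero}).

By (\ref{product}) and (\ref{zero}), we have $C^{-1}\leq h_{l,n}(0)\leq C$. Let $j=n-k$ and $i=x\wedge j$. From $x$, the chain descends deterministically for $i$ steps and collects the weight $y_i$. Hence
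\[
C^{-1}\leq h_{k,n}(x)\leq Cy_i,\qquad\|\Phi_{k,n}(\delta_x)-\mu_n\|_\tv\leq Cy_{j-i}^{1-\theta}.
\]
The measure $\Phi_{k,n}(\mu)$ is the average of the $\Phi_{k,n}(\delta_x)$ under $\Psi_{h_{k,n}}(\mu)$. Since $y_iy_{j-i}^{1-\theta}=y_i^\theta y_j^{1-\theta}$, we obtain
\[
\|\Phi_{k,n}(\mu)-\mu_n\|_\tv\leq C\mu(W)\,e^{-(\lambda-v)(n-k)},
\]
which implies (H2).\hfill$\blacksquare$

\section{Appendix}

\subsection{Proof of lemma~\ref{lem-local}}

Assume first that $m$ is finite. We work conditionally on $\Fa_k$, and number the mesh times in $[k,t]$ by $p=0,\ldots,l$, with $l\leq m$. We write $G$, $S$, $M$ for the potential and the transitions at step $p$, and $Z_p$ for the partial products defining $Z$. Let $c_2=2v+4\kappa$.

\medskip\noindent\emph{The selection variance.} We claim that
\begin{equation}\label{varS}
\mu(\Var_S(u))\leq\frac{c_2}m\,\Psi_G(\mu)(u^2)\qquad\mbox{for }S=S_{t_p,\mu}.
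\end{equation}
By (\ref{S}), we can write $S=(1-\varepsilon)Id+\varepsilon S'$ with $\varepsilon=1\wedge(\kappa/m)$ and $S'$ a Markov kernel. Then
\[
\Var_S(u)=\varepsilon\Var_{S'}(u)+\varepsilon(1-\varepsilon)(S'(u)-u)^2\leq2\varepsilon S'(u^2)+2\varepsilon(1-\varepsilon)u^2 .
\]
We have $\varepsilon\mu S'=\Psi_G(\mu)-(1-\varepsilon)\mu$ and $\mu\geq e^{-v/m}\Psi_G(\mu)$. So the left side of (\ref{varS}) is at most $2(1-(1-\varepsilon)^2e^{-v/m})\Psi_G(\mu)(u^2)$, which proves the claim.

\medskip\noindent\emph{The first two moments.} Let $f_l=\varphi$ and $f_p=GM(f_{p+1})$. By (\ref{S}), we have $Z_{p+1}\mu^N_pS(u)=Z_p\mu^N_p(Gu)$ for every $u$. Hence $Z_p\mu^N_p(f_p)$ is a martingale, and $\EE_kD(\varphi)=0$. In the same way, the mean of $Z_p\mu^N_p$ is the measure $\gamma_p$ obtained by applying the first $p$ operators $GM$ to the initial empirical measure.

The $p$-th increment of the martingale has conditional variance
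\[
N^{-1}Z_{p+1}^2\,\mu^N_p\big(S\Var_M(f_{p+1})+\Var_S(M(f_{p+1}))\big).
\]
Set $g=e^{v/m}$ and $A_p=g^p\gamma_p(f_p^2)$. Since $G\leq g$, and by Jensen's inequality,
\[
A_p\leq g^{p+1}\gamma_p\big(G\,M(f_{p+1})^2\big)\leq g^{p+1}\gamma_p\big(G\,M(f_{p+1}^2)\big)=A_{p+1}.
\]
Using $Z_{p+1}\leq g^{p+1}$ and (\ref{varS}), we bound the variance of the increment by
\[
N^{-1}\big(A_{p+1}-A_p+c_2A_{p+1}/m\big).
\]
The sum over $p$ is at most $(1+c_2)A_l/N\leq c_0\,\mu^N_kQ(\varphi^2)/N$.

\medskip\noindent\emph{The Laplace transform.} Let $A=e^v$. Define $u_l=\varphi$ and
\[
\tilde u_p=A^{-1}\log M(e^{Au_{p+1}}),\qquad u_p=G\,\big(\tilde u_p+Ac_2\,\tilde u_p^2/m\big).
\]
If $\|\varphi\|\leq e^{-v-Ac_2}/(2A)$, a backward induction shows that all these functions are bounded by $1/(2A)$.

The number $z=Z_{p+1}\leq A$ is known at step $p$. Jensen's inequality gives $M(e^{zu_{p+1}})\leq e^{z\tilde u_p}$. Since $e^x\leq1+x+x^2$ for $|x|\leq1$, we also have $\log S(e^{z\tilde u_p})\leq zS(\tilde u_p)+z^2\Var_S(\tilde u_p)$. Summing over the particles and using (\ref{varS}), we see that $\exp(NZ_p\mu^N_p(u_p))$ is a supermartingale. Thus
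\[
\log\EE_k\,e^{N\nu^N(\varphi)}\leq N\mu^N_k(u_0).
\]

It remains to show that $u_0\leq Q(\varphi)+CQ(\varphi^2)$. Set $U_p=(e^{Au_p}-1)/A$, so that $M(U_{p+1})=(e^{A\tilde u_p}-1)/A$. The function
\[
x\mapsto e^{AG(x+Ac_2x^2/m)}-1-G\,(e^{Ax}-1)
\]
vanishes at $0$ together with its derivative. It vanishes identically when $G$ is replaced by $1$ and $c_2$ by $0$, so its second derivative is $O(1/m)$ for $|x|\leq1/(2A)$. Since $|\tilde u_p|\leq2|M(U_{p+1})|$, we get
\[
|U_p-GM(U_{p+1})|\leq\frac Cm\,M(U_{p+1})^2 .
\]
This first gives $|U_p|\leq(1+C/m)M(|U_{p+1}|)$. Hence $M(U_{p+1})^2\leq CM_{p,l}(U_l^2)$, where $M_{p,l}$ is the transition of $\Xa$ from step $p$ to step $l$. Iterating the displayed inequality and using (\ref{sandwich}), we obtain $U_0\leq Q(U_l)+CQ(U_l^2)$. We conclude with $u_0\leq U_0$, $U_l\leq\varphi+A\varphi^2$ and $U_l^2\leq4\varphi^2$.

\medskip\noindent\emph{The case $m=\infty$.} For $\Lambda\geq\kappa$, consider an auxiliary system in which selections occur at the points $s$ of an independent Poisson process of rate $\Lambda$ on $[k,t]$, with
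\[
G=1+V_s/\Lambda,\qquad S=Id+\frac{\widehat L_{s,\mu}}{\Lambda\,\mu(G)}.
\]
These satisfy (\ref{S}) with $\Lambda$ in place of $m$. Fix $\varepsilon>0$. With probability tending to one as $\Lambda\to\infty$, there are at most $(1+\varepsilon)\Lambda$ steps. On this event, the proof above applies conditionally on the Poisson points, with $(v,\kappa)$ multiplied by $1+\varepsilon$.

Let $\Lambda\to\infty$ with $N$ fixed. The jump generator $\Lambda(S^{\otimes N}-Id)$ of the population converges uniformly in total variation to that of the exponential model. Hence the laws of the trajectories on $[k,t]$ converge in total variation. Up to a term $O(1/\Lambda)$, the difference $\log Z-\int_k^t\mu^N_s(V_s)ds$ is a compensated Poisson sum with variance at most $v^2/\Lambda$. The same remark, applied to one copy of $\Xa$, shows that the conditional Feynman-Kac operator converges in probability to $Q_{k,t}$ on each bounded function. All the variables involved are bounded on the event above, so the three assertions pass to the limit. Letting $\varepsilon\to0$ recovers the constant $c_0$.\hfill$\blacksquare$

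\subsection{Proof of proposition~\ref{prop-disc}}

Write $\|\varphi\|_w=\|\varphi/w\|$ for functions, and $\|\sigma\|_w=|\sigma|(w)$ for signed measures. The exponents $2\theta/(\theta-1)$ and $1/a$ are conjugate. By H\"older's inequality and (H1), for $|\varphi|\leq w$,
\[
\big|Q^{(m)}_{k,k+1}(\varphi)-Q_{k,k+1}(\varphi)\big|\leq e^v\Delta_m\,M_{k,k+1}(W)^a\leq C\Delta_m\,w .
\]
Both operators are bounded for $\|\cdot\|_w$. So for each integer $T$,
\begin{equation}\label{pert}
\big\|Q^{(m)}_{k,k+T}(\varphi)-Q_{k,k+T}(\varphi)\big\|_w\leq C_T\Delta_m\|\varphi\|_w .
\end{equation}
Let $n=k+T$. For $\mu,\mu'\in\Pa_W$, we have
\[
[\Phi_{k,n}(\mu)-\Phi_{k,n}(\mu')](f)=(\mu-\mu')(\Theta),\qquad\Theta=\frac{Q_{k,n}\big(f-\Phi_{k,n}(\mu')(f)\big)}{\mu Q_{k,n}(1)}.
\]
Let $\mathcal L_T$ be the supremum of $\|\Theta\|_w$ over $k$, $\mu$, $\mu'$ and $|f|\leq w$. It bounds the Lipschitz constant of $\Phi_{k,k+T}$ on $\Pa_W$ for $\|\cdot\|_w$. We define $\mathcal L_T^{(m)}$ in the same way for the discretized flow.

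We claim that $\mathcal L_T\leq Ce^{-cT}$. By lemma~\ref{lem-sg}, we have $|\Theta|\leq C|\psi_{k,n}|+Ce^{-\alpha T}h_{k,n}$ and $h_{k,n}\leq Cw$. If $i=\iota(x)\leq T$, then (\ref{sg2}) and (\ref{level}) give
\[
|\psi_{k,n}(x)|/w(x)\leq Ce^{-(a\lambda-v)i-\alpha(T-i)}.
\]
If $\iota(x)>T$, then $e^{-\lambda T}W(x)>1$, and
\[
|\psi_{k,n}(x)|\leq Cy_T\,M_{k,n}(W)(x)^a\leq Ce^{-(a\lambda-v)T}w(x).
\]
Since $a\lambda>v$, the claim follows.

Fix $T$ with $\mathcal L_T\leq1/4$. All the denominators in $\Theta$ are at least $1$, so (\ref{pert}) gives $\mathcal L^{(m)}_T\leq1/4+C_T\Delta_m$. This is at most $1/2$ when $\Delta_m\leq\Delta_\star:=1/(4C_T)$. The maps $\Phi^{(m)}_{k,k+T}$ are then contractions of $\Pa_W$, a set of bounded diameter. The maps over fewer than $T$ steps are uniformly Lipschitz. This gives (H2) for the discretized flow.

Finally, let $e_k=\|\mu^{(m)}_k-\mu_k\|_w$, which vanishes for $k\leq0$. By (\ref{pert}) and $\mathcal L_T\leq1/4$, we have $e_{k+T}\leq e_k/4+C_T\Delta_m$. Hence $\sup_ke_k\leq C\Delta_m$. For a mesh time $t\in[k,k+1]$, the definition of $\Delta_m$ and (\ref{sandwich}) give $\|\mu^{(m)}_t-\mu_t\|_\tv\leq C(e_k+\Delta_m)$.\hfill$\blacksquare$

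\end{document}
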